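\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1:}\ }
\renewcommand{\thesection}{\arabic{section}.}
\begin{document}

\centerline{\bf Holomorphic 2-forms and hyperk\"ahler metrics:}
\centerline{\bf a converse to the Fujiki relation.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

This paper is about recognizing a hyperk\"ahler metric from the
cohomology of a compact K\"ahler manifold. The first two sections
collect the definitions and the analytic tools. The third contains the
main theorem and its proof.

Let $X$ be a compact connected K\"ahler manifold of dimension $2n$, with
a K\"ahler class $\alpha$ and a holomorphic 2-form $\sigma$. Suppose
that $\alpha$, $\re\sigma$, $\im\sigma$ are the three K\"ahler classes
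of a hyperk\"ahler metric. Then the top intersection form on their span
is invariant under rotations:
\[
 \int_X(a\alpha+b\re\sigma+c\im\sigma)^{2n}
   =(a^2+b^2+c^2)^n\int_X\alpha^{2n}. \tag{F}
\]
For an irreducible holomorphic symplectic manifold, (F) extends to the
Fujiki relation on all of $H^2$ (Theorem 1.1).

We ask whether such a relation forces a hyperk\"ahler metric when
nothing is assumed about the canonical class. The usual construction of
the metric combines Yau's theorem with the Bochner principle
(\cite{B}, and \cite{GGK} for singular varieties). It needs the
canonical class to be trivial.

Let $n\ge2$ and $\sigma^n\not\equiv0$, and let $D$ be the zero divisor
of $\sigma^n$. We show that the coefficients on the left of (F) always
satisfy a system of sharp inequalities. For a fourfold the system is
\[
 \int_X\alpha^4\cdot\int_X(\sigma\bar\sigma)^2\ \le\
 6\Big(\int_X\alpha^2\sigma\bar\sigma\Big)^2 .
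\]
If one of the inequalities is an equality, then all of them are. This
happens exactly when $X\setminus D$ carries a hyperk\"ahler metric which
is a bounded representative of $\alpha$ and whose symplectic form is a
multiple of $\sigma$ (Theorem 3.1). The divisor $D$ cannot be removed
from the statement (Example 3.1).

The main application is to K\"ahler manifolds homotopy equivalent to an
irreducible holomorphic symplectic manifold of dimension at least 4 with
$b_2\ne4$. On such a manifold, every K\"ahler class contains a metric
which is hyperk\"ahler outside a canonical divisor (Corollary 3.1).
Verbitsky's cohomological criterion for trianalytic subvarieties
\cite{V1} extends to this setting (Corollary 3.2).

In the spirit of Hirzebruch and Kodaira \cite{HK}, one may ask further
whether $D$ must be empty when $X$ is homeomorphic to an irreducible
holomorphic symplectic manifold. For surfaces the answer is no
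\cite{Ko}. For $n\ge2$ we do not settle this stronger question.

The use of a Monge--Amp\`ere equation to turn a pointwise inequality
into an inequality of intersection numbers is due to Demailly
\cite[\S5]{D}. It was developed for $(1,1)$-classes in \cite{P} and
\cite{LX}, and applied to cases of equality in \cite{FX}. The idea that
rotational symmetry in cohomology forces equality in a pointwise
inequality, and hence a quaternionic structure, is taken from \cite{V1}.
In that paper and in \cite{V2} the hyperk\"ahler metric is given, and
the conclusion concerns a subvariety. Here the conclusion is the
existence of the metric.

\section{Hyperk\"ahler metrics.}

\stm{Definition 1.1} Let $g$ be a Riemannian metric, and let $I,J,K$ be
orthogonal almost complex structures with $IJ=-JI=K$. Put
$\omega_I=g(I\cdot,\cdot)$, and define $\omega_J,\omega_K$ likewise. We
call $g$ {\bf hyperk\"ahler}, with K\"ahler forms
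$\omega_I,\omega_J,\omega_K$, if $I,J,K$ are parallel.

\stm{Proposition 1.1} (Hitchin \cite[Lemma 6.8]{H}) If the forms
$\omega_I,\omega_J,\omega_K$ are closed, then $g$ is hyperk\"ahler.
$\blacksquare$

\stm{Definition 1.2} The {\bf induced complex structures} of a
hyperk\"ahler metric are the operators $L=aI+bJ+cK$, where
$(a,b,c)\in\R^3$ is a unit vector. Their K\"ahler forms are
$\omega_L=a\omega_I+b\omega_J+c\omega_K$. A closed set which is complex
analytic for all of them is called {\bf trianalytic}.

\stm{Proposition 1.2} (Wirtinger's inequality) On an oriented real
tangent $2d$-plane, $\omega_L^d/d!$ is at most the volume form. Equality
holds exactly when the plane is $L$-complex and has the complex
orientation. $\blacksquare$

\medskip

A compact K\"ahler manifold is {\bf irreducible holomorphic symplectic}
if it is simply connected and $H^{2,0}$ is spanned by an everywhere
non-degenerate form.

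\stm{Theorem 1.1} (Beauville \cite{B}, Fujiki \cite{F}) Let $M$ be
irreducible holomorphic symplectic of dimension $2n$. There are a
quadratic form $q$ on $H^2(M,\R)$ of signature $(3,b_2-3)$ and a constant
$C>0$ such that $\int_My^{2n}=Cq(y)^n$ for all $y$. $\blacksquare$

\section{Generically symplectic geometry.}

From now on $X$ is a compact connected K\"ahler manifold of complex
dimension $2n$, and $\omega_0$ is a K\"ahler form with class $\alpha$.
Holomorphic forms on $X$ are closed, and we use the same letters for them
and for their classes.

\stm{Definition 2.1} A holomorphic 2-form $\sigma$ is {\bf generically
symplectic} if $\sigma^n\not\equiv0$. We denote the zero set of
$\sigma^n$ by $D$.

\medskip

For any holomorphic 2-form $\sigma$, put
\[
 x(a,b,c)=a\alpha+b\re\sigma+c\im\sigma .
\]
By consideration of Hodge types, $\int_Xx^{2n}$ is a polynomial in $a^2$
and $b^2+c^2$.

\stm{Definition 2.2} The {\bf symplectic degrees} $w_0=1,w_1,\dots,w_n$
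of the pair $(\alpha,\sigma)$ are defined by
\begin{equation}\label{wk}
 \int_Xx^{2n}=\int_X\alpha^{2n}\cdot
   \sum_{k=0}^n\binom nk w_k\,a^{2n-2k}(b^2+c^2)^k .
\end{equation}
Explicitly,
\[
 w_k=\frac{\binom{2n}{2k}\binom{2k}{k}}{4^k\binom nk}\cdot
 \frac{\int_X(\sigma\bar\sigma)^k\alpha^{2n-2k}}{\int_X\alpha^{2n}} .
\]

These numbers are non-negative, and $w_n>0$ exactly when $\sigma$ is
generically symplectic. Replacing $\sigma$ by $t\sigma$ multiplies $w_k$
by $|t|^{2k}$. A generically symplectic form can therefore be scaled so
that $w_n=1$, that is, so that
$\int_X(\re\sigma)^{2n}=\int_X\alpha^{2n}$. We then call it
{\bf normalized}.

\stm{Definition 2.3} A {\bf bounded representative} of $\alpha$ is a
current $\omega=\omega_0+\sqrt{-1}\,\partial\bar\partial\varphi$, with
$\varphi$ a bounded real function, which has $L^\infty$ coefficients on
$X$ and is a smooth K\"ahler form on $X\setminus D$.

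\stm{Theorem 2.1} (Yau \cite[\S5, Theorem 3]{Y}) Let $s\not\equiv0$ be a
holomorphic section of a Hermitian line bundle on $X$, with zero set $D$.
Let $F$ be a smooth function such that
$\int_X|s|^2e^F\omega_0^{2n}=\int_X\omega_0^{2n}$. Then $\alpha$ has a
unique bounded representative $\omega$ satisfying
$\omega^{2n}=|s|^2e^F\omega_0^{2n}$ on $X\setminus D$. $\blacksquare$

\medskip

The next two lemmas allow us to compute with bounded representatives as
with smooth ones.

\stm{Lemma 2.1} Let $\omega$ be a bounded representative of $\alpha$, and
let $P$ be a homogeneous polynomial in three variables. Then the bounded
form $P(\omega,\re\sigma,\im\sigma)$ is a closed current on $X$, and its
class is $P(\alpha,\re\sigma,\im\sigma)$.

\stm{Proof} We may assume $\deg P\le2n$. The Laplacian of $\varphi$ is
bounded, so $\varphi\in W^{2,2n}(X)$ by elliptic regularity. Choose smooth
functions $\varphi_j\to\varphi$ in this space, and put
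$\omega_j=\omega_0+\sqrt{-1}\,\partial\bar\partial\varphi_j$. The smooth
forms $P(\omega_j,\re\sigma,\im\sigma)$ are closed and lie in the stated
class. By H\"older's inequality they converge in $L^1$ to
$P(\omega,\re\sigma,\im\sigma)$. The limit is closed and has the same
pairings with smooth closed forms. Hence it has the same class.
$\blacksquare$

\stm{Lemma 2.2} Let $\Theta$ be a real $2d$-form with $L^\infty$
coefficients, closed as a current on $X$. Assume that on $X\setminus D$ it
is smooth and non-negative on all complex $d$-planes. Let $Z\subset X$ be
an irreducible subvariety of dimension $d$. Then
$\langle[\Theta],[Z]\rangle\ge0$. If $Z\not\subset D$, then
\[
 \langle[\Theta],[Z]\rangle=\int_{Z_{\rm reg}\setminus D}\Theta .
\]

\stm{Proof} We use de Rham's regularization. Choose smooth vector fields
$v_1,\dots,v_N$ which span every real tangent space. For $t\in\R^N$, let
$\Phi_t$ be the composition of their flows for the times $t_1,\dots,t_N$.
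On a fixed small ball around $0$, the map $t\mapsto\Phi_t(p)$ is a
submersion for every $p\in X$. In particular, $\Phi_t(p)\notin D$ for
almost all $t$ in this ball.

Let $\chi_\varepsilon$ be a smooth probability density supported in
$|t|<\varepsilon$, and put
\[
 \Theta_\varepsilon=\int\Phi_t^*\Theta\;\chi_\varepsilon(t)\,dt .
\]
By the submersion property this operation has a smooth kernel, so
$\Theta_\varepsilon$ is smooth. It is closed and cohomologous to $\Theta$,
because each $\Phi_t$ is isotopic to the identity.

Measure lengths by $\omega_0$. The differential of $\Phi_t$ sends the unit
$2d$-vector of a complex plane to within $O(|t|)$ of the unit $2d$-vector
of another complex plane. Since $\Theta$ is bounded, we get
$\Theta_\varepsilon\ge-C\varepsilon$ on all such vectors, with $C$
independent of $\varepsilon$. Therefore
\[
 \langle[\Theta],[Z]\rangle=\int_{Z_{\rm reg}}\Theta_\varepsilon
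   \ \ge\ -C\varepsilon\,\mathrm{Vol}(Z),
\]
and the first assertion follows.

The forms $\Theta_\varepsilon$ are uniformly bounded and converge to
$\Theta$ at every point of $X\setminus D$. If $Z\not\subset D$, then
$Z\cap D$ has measure zero in $Z$. Dominated convergence gives the second
assertion. $\blacksquare$

\section{When the Fujiki relation implies hyperk\"ahler.}

We keep the notation of Section 2 and assume $n\ge2$.

\stm{Theorem 3.1} For every K\"ahler class $\alpha$ and every holomorphic
2-form $\sigma$ on $X$,
\begin{equation}\label{main}
 w_k\ \ge\ w_n^{k/n}\qquad(0<k<n).
\end{equation}
Suppose that $\sigma$ is generically symplectic and normalized. Then the
following conditions are equivalent.
\begin{itemize}
\item[(i)] $w_k=1$ for some $k$ with $0<k<n$.
\item[(ii)] The relation (F) holds.
\item[(iii)] $x(a,b,c)^{n+1}=0$ in $H^{2n+2}(X,\C)$ for all complex
$a,b,c$ with $a^2+b^2+c^2=0$.
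\item[(iv)] The class $\alpha$ has a bounded representative $\omega$ such
that $\omega,\re\sigma,\im\sigma$ are the K\"ahler forms of a
hyperk\"ahler metric on $X\setminus D$.
\end{itemize}
The metric in (iv) is unique.

\medskip

Theorem 3.1 has two consequences.

\stm{Corollary 3.1} Suppose that $\int_Xy^{2n}=Cq(y)^n$ on $H^2(X,\R)$,
for some real quadratic form $q$ and some constant $C$. Then every
non-zero holomorphic 2-form on $X$ is generically symplectic. For every
K\"ahler class, it satisfies (i)--(iv) after normalization.

In particular, suppose that $X$ has the real cohomology ring of an
irreducible holomorphic symplectic manifold with $b_2\ne4$. Then $X$ has
an effective canonical divisor $D$, possibly zero, such that every
K\"ahler class has a bounded representative which is hyperk\"ahler on
$X\setminus D$.

\stm{Corollary 3.2} Assume (i)--(iv). For every irreducible subvariety
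$Z\subset X$ of dimension $d$ and every unit vector $(a,b,c)\in\R^3$,
\[
 \int_Zx(a,b,c)^d\ \le\ \int_Z\alpha^d .
\]
If $Z\not\subset D$ and $a\ne\pm1$, equality holds if and only if
$Z\setminus D$ is trianalytic in $X\setminus D$.

\medskip

We prove the theorem first and the corollaries afterwards. The section
ends with examples.

\stm{Proof of Theorem 3.1} We begin at a single point. Let $V$ be a
Hermitian vector space of dimension $2n$ with fundamental form $\omega$,
and let $\sigma\in\Lambda^{2,0}V^*$. By the normal form of a skew-symmetric
matrix under unitary congruence, there are coordinates in which
\[
 \omega=\frac{\sqrt{-1}}2\sum_{l=1}^{2n}dz_l\wedge d\bar z_l,\qquad
 \sigma=\sum_{j=1}^ns_j\,dz_{2j-1}\wedge dz_{2j},\qquad s_j\ge0 .
\]
Let $p_k$ be the arithmetic mean of the $\binom nk$ products
$\prod_{j\in S}s_j^2$, where $S$ runs over the $k$-element subsets of
$\{1,\dots,n\}$.

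\stm{Proposition 3.1} For $a,b,c\in\C$, the form
$\xi=a\omega+b\re\sigma+c\im\sigma$ satisfies
\begin{equation}\label{point}
 \xi^{2n}=\sum_{k=0}^n\binom nk p_k\,a^{2n-2k}(b^2+c^2)^k\ \omega^{2n}.
\end{equation}
If all $s_j=1$, then $\omega,\re\sigma,\im\sigma$ are the forms
$\omega_I,\omega_J,\omega_K$ of orthogonal complex structures with
$IJ=-JI=K$. In this case $\xi^{n+1}=0$ whenever $a^2+b^2+c^2=0$.

\stm{Proof} In the $j$-th block write $z_{2j-1}=u_0+\sqrt{-1}\,u_1$ and
$z_{2j}=u_2+\sqrt{-1}\,u_3$. Put
\[
 \begin{aligned}
 A_j&=du_0\wedge du_1+du_2\wedge du_3,\\
 B_j&=du_0\wedge du_2-du_1\wedge du_3,\\
 C_j&=du_0\wedge du_3+du_1\wedge du_2 .
 \end{aligned}
\]
These are the forms of the standard quaternionic structure on $\R^4$.
They have equal squares, and the product of any two distinct ones is zero.

We have $\omega=\sum A_j$ and $\xi=\sum\xi_j$, where
$\xi_j=aA_j+s_j(bB_j+cC_j)$. Thus
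\[
 \xi_j^2=\big(a^2+s_j^2(b^2+c^2)\big)A_j^2,\qquad\xi_j^3=0 .
\]
It follows that
$\xi^{2n}=\prod_j\big(a^2+s_j^2(b^2+c^2)\big)\,\omega^{2n}$, which is
(\ref{point}).

If all $s_j=1$, the direct sum of the standard structures gives $I,J,K$.
If also $a^2+b^2+c^2=0$, then $\xi$ is a sum of $n$ commuting elements of
square zero, so $\xi^{n+1}=0$. $\blacksquare$

\stm{Proposition 3.2} Suppose that $p_n=1$ and $0<k<n$. Then $p_k\ge1$,
with equality if and only if all $s_j=1$.

\stm{Proof} The products whose arithmetic mean is $p_k$ have geometric
mean $p_n^{k/n}=1$. So $p_k\ge1$, with equality exactly when all these
products coincide. For $i\ne j$, choose a set of $k-1$ indices containing
neither of them, and compare the two products obtained by adjoining $i$
and $j$. This gives $s_i=s_j$. Since $p_n=1$, the common value is $1$.
$\blacksquare$

\medskip

We return to $X$. If $w_n=0$, then (\ref{main}) is clear. Otherwise both
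sides of (\ref{main}) scale in the same way, so we may assume that $\sigma$
is normalized.

\stm{Proposition 3.3} There is a unique bounded representative $\omega$ of
$\alpha$ for which $p_n=1$ at every point of $X\setminus D$. For this
representative,
\begin{equation}\label{defect}
 (w_k-1)\int_X\alpha^{2n}=\int_{X\setminus D}(p_k-1)\,\omega^{2n}.
\end{equation}

\stm{Proof} By (\ref{point}), the condition $p_n=1$ is the equation
$\omega^{2n}=(\re\sigma)^{2n}$. Give the canonical bundle the metric
induced by $\omega_0$. Then $(\re\sigma)^{2n}$ is a positive constant
multiple of $|\sigma^n|^2\omega_0^{2n}$. Its integral is
$\int_X\alpha^{2n}$, because $\sigma$ is normalized. Theorem 2.1, applied
to $s=\sigma^n$, gives existence and uniqueness.

Integrate (\ref{point}) over $X\setminus D$. By Lemma 2.1, the left side
gives $\int_Xx(a,b,c)^{2n}$. Comparing coefficients with (\ref{wk}), we get
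\[
 w_k\int_X\alpha^{2n}=\int_{X\setminus D}p_k\,\omega^{2n}
 \qquad(0\le k\le n).
\]
Subtracting the case $k=0$ gives (\ref{defect}). $\blacksquare$

\medskip

The function $p_k-1$ is continuous on $X\setminus D$ by (\ref{point}), and
non-negative by Proposition 3.2. Hence (\ref{defect}) proves (\ref{main}).

{\bf (i)$\Rightarrow$(iv).} If $w_k=1$, then (\ref{defect}) forces $p_k=1$
everywhere on $X\setminus D$. By Proposition 3.2, all $s_j$ equal $1$ there.
Let $g$ be the K\"ahler metric of $\omega$ and $I$ the complex structure of
$X$. Define smooth tensors $J,K$ on $X\setminus D$ by
\[
 g(J\cdot,\cdot)=\re\sigma,\qquad g(K\cdot,\cdot)=\im\sigma .
\]
By Proposition 3.1, $I,J,K$ are orthogonal and satisfy the quaternionic
relations. Their three forms are closed, so $g$ is hyperk\"ahler by
Proposition 1.1.

{\bf (iv)$\Rightarrow$(iii).} All $s_j$ equal $1$. If $a^2+b^2+c^2=0$, then
$\xi^{n+1}=0$ on $X\setminus D$ by Proposition 3.1. By Lemma 2.1, this form
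represents $x(a,b,c)^{n+1}$.

{\bf (iii)$\Rightarrow$(ii).} Put $P(a,b,c)=\int_Xx^{2n}$. A partial
derivative of $P$ of order $j\le n-1$ is the integral of a multiple of
$x^{2n-j}$, hence of a multiple of $x^{n+1}$. So $P$ vanishes to order at
least $n$ along the irreducible cone $a^2+b^2+c^2=0$. Since $P$ is
homogeneous of degree $2n$, it is a constant multiple of $(a^2+b^2+c^2)^n$.
The constant is $P(1,0,0)=\int_X\alpha^{2n}$.

{\bf (ii)$\Rightarrow$(i).} This follows from (\ref{wk}).

Finally, any representative as in (iv) has $p_n=1$, so it is unique by
Proposition 3.3. This completes the proof of Theorem 3.1. $\blacksquare$

\stm{Proof of Corollary 3.1} Let $\alpha$ be a K\"ahler class. Then
$q(\alpha)\ne0$. Dividing $q$ by this number, we may assume
\[
 q(\alpha)=1,\qquad\int_Xy^{2n}=q(y)^n\int_X\alpha^{2n}.
\]
Substitute $y=\alpha+tu$. The coefficient of $t$ shows that $u$ is
$q$-orthogonal to $\alpha$ exactly when $\int_Xu\,\alpha^{2n-1}=0$. For such
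$u$, the coefficient of $t^2$ gives
\begin{equation}\label{prim}
 q(u)\int_X\alpha^{2n}=(2n-1)\int_Xu^2\alpha^{2n-2}.
\end{equation}

Let $\sigma\ne0$ be holomorphic, and take $u=b\re\sigma+c\im\sigma$. This
class is orthogonal to $\alpha$, and
\[
 \int_Xu^2\alpha^{2n-2}=\frac{b^2+c^2}2\int_X\sigma\bar\sigma\,\alpha^{2n-2}.
\]
Therefore $q(x(a,b,c))=a^2+\lambda(b^2+c^2)$ for some $\lambda>0$, and
$w_k=\lambda^k$. In particular $w_n>0$, so $\sigma$ is generically
symplectic. The normalized form $\lambda^{-1/2}\sigma$ satisfies (ii), and
hence all of (i)--(iv).

For the second assertion, take $q$ from Theorem 1.1. It remains to find a
non-zero holomorphic 2-form. If there were none, (\ref{prim}) and the Hodge
index theorem would show that a non-zero multiple of $q$ has signature
$(1,b_2-1)$. Such a multiple has signature $(3,b_2-3)$ or $(b_2-3,3)$. This
would force $b_2=4$. $\blacksquare$

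\stm{Proof of Corollary 3.2} We follow the argument of \cite{V1}, using
Lemma 2.2 to deal with $D$. Let $L=aI+bJ+cK$ and
$\Theta=\omega_I^d-\omega_L^d$. By Lemma 2.1, $\Theta$ is a bounded closed
form on $X$ with class $\alpha^d-x(a,b,c)^d$. By Proposition 1.2, it is
non-negative on the $I$-complex $d$-planes of $X\setminus D$. Lemma 2.2
gives the inequality.

Let $Z\not\subset D$ and $a\ne\pm1$. By Lemma 2.2 and Proposition 1.2,
equality holds exactly when every tangent space of $Z_{\rm reg}\setminus D$
is $L$-complex, with the same orientation as for $I$. The operators $I$ and
$L$ generate the quaternions. Moreover, all induced structures orient a
quaternionic subspace in the same way, since they form a connected family.
So equality holds exactly when these tangent spaces are quaternionic.

This is the case if $Z\setminus D$ is trianalytic. Conversely, suppose that
the tangent spaces are quaternionic. Integration over $Z$ is then a closed,
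locally integral current on $X\setminus D$, positive of bidimension $(d,d)$
for each induced complex structure. By King's theorem \cite{Ki}, such a
current is a holomorphic chain. Its support $Z\setminus D$ is therefore
analytic for each of these structures. $\blacksquare$

\stm{Example 3.1} The divisor $D$ can be ample, even under the first
hypothesis of Corollary 3.1. Let $M$ be a projective irreducible holomorphic
symplectic manifold of dimension $2n\ge4$. Let $\pi:X\to M$ be a double cover
branched along a smooth ample divisor $B$.

The anti-invariant part of $H^*(X,\R)$ is the cohomology of a rank one local
system on the affine variety $M\setminus B$, both with and without compact
supports. It is therefore concentrated in degree $2n$. Thus
$H^2(X,\R)=\pi^*H^2(M,\R)$, and $X$ satisfies the Fujiki relation. Here $D$ is
the ramification divisor, and $X$ is of general type.

\stm{Example 3.2} Equality in (\ref{main}) is a real restriction, even when
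$X$ is simply connected and $h^{2,0}=1$. Let $X$ be the blow-up at a point of
an irreducible holomorphic symplectic manifold $M$, with exceptional divisor
$E$. Let $\beta$ be a K\"ahler class on $M$, and normalize $\sigma$ with
respect to $\beta$. For small $t>0$ the class $\alpha=\beta-tE$ is K\"ahler,
and
\[
 w_1=\dots=w_n=\Big(1-t^{2n}\Big/\int_M\beta^{2n}\Big)^{-1}>1 .
\]
All the inequalities (\ref{main}) are strict. After normalizing $\sigma$ with
respect to $\alpha$, Proposition 3.3 gives a Ricci-flat metric on
$X\setminus E$ which does not satisfy (iv).

\stm{Example 3.3} For $n=2$, inequality (\ref{main}) says that the sequence
$w_0,w_1,w_2$ is log-concave, as in the Khovanskii--Teissier inequalities. For
$n=3$ log-concavity can fail.

Let $M$ be a projective irreducible holomorphic symplectic fourfold, and let
$H$ be an ample line bundle on it. Normalize $\sigma$ with respect to $H$. Let
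$\pi:X\to M$ be the bundle of one-dimensional quotients of
$\mathcal O^{\oplus2}\oplus H$. Its tautological class $\zeta$ is nef, and
$\pi_*\zeta^{2+j}=H^j$. Relation (F) on $M$ gives
\[
 \int_X(a\zeta+b\,\pi^*\!\re\sigma)^6=(a^6+5a^4b^2+15a^2b^4)\int_MH^4 .
\]
As a K\"ahler class tends to $\zeta$, the pair $(w_1,w_2)$ tends to $(5/3,5)$.
So $w_1^2<w_0w_2$ for K\"ahler classes close to $\zeta$.

\end{document}
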